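\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Existence and uniqueness of monotone wavefronts in the nonlocal food-limited model: a proof without asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of E. Trofimchuk, M. Pinto and S. Trofimchuk on the existence and uniqueness of monotone wavefronts in the nonlocal food-limited model. No asymptotic formula for the wave profile is used, at either end, and critical parameters need no separate treatment. Existence follows from one explicit lower solution. Uniqueness follows from the observation that a convex combination of a wavefront and a small constant is a strict upper solution on the whole line. The interaction kernel may be any probability measure.
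\end{abstract}
\end{frontmatter}

\section{Introduction}

This note concerns travelling fronts of the food-limited equation
\begin{equation}\label{pde}
\partial_tu=\partial_{xx}u+u\,G(K*u),\qquad G(v)=\frac{1-v}{1+\gamma v},\qquad x\in\R,
\end{equation}
where $\gamma\ge0$, $K$ is a probability measure on $\R_+\times\R$, and
$$
(K*u)(t,x)=\int_{\R_+\times\R}u(t-s,x-\xi)\,K(ds,d\xi).
$$
Discrete and distributed delays are both included; the delay parameter is absorbed in $K$. For $\gamma=0$, (\ref{pde}) is the nonlocal KPP-Fisher equation. A \emph{wavefront} of speed $c$ is a solution $u=\phi(x+ct)$ with a positive $C^2$ profile such that $\phi(-\infty)=0$ and $\phi(+\infty)=1$. It is \emph{monotone} if $\phi$ is nondecreasing.

The first existence results for (\ref{pde}) with $\gamma>0$ required a small delay or a large speed \cite{Go,GC,OW,WL}. For $\gamma=0$, sharp existence criteria and uniqueness of monotone wavefronts were obtained in \cite{FZ,GT}. E. Trofimchuk, Pinto and S. Trofimchuk \cite{TPT} then proved Theorems \ref{T1} and \ref{T2} below for $\gamma>0$, under exponential moment and continuity conditions on $K$. Their uniqueness theorem was extended to other decreasing functions $G$ in \cite{HKNT}, under the same conditions on $K$.

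The proof in \cite{TPT} has three main components: a) monotone iterations from an upper solution supplied by the existence theorem of \cite{FZ}, followed by two approximation arguments for the critical cases; b) asymptotic expansions of an arbitrary monotone profile at $-\infty$ and $+\infty$, which rest on Laplace transform techniques; c) a sliding argument, completed by the method of \cite{ST}, with separate cases according to the support of the kernel and to whether $c=2$. Here we remove the upper solution and the approximations from a), remove b) altogether, and replace c) by one comparison lemma. Only standard facts of real analysis are used.

Let $N=N_c$ be the image of $K$ under $(s,\xi)\mapsto cs+\xi$, and write $(N*f)(t)=\int_\R f(t-\sigma)N(d\sigma)$. Wave profiles are the positive solutions of
\begin{equation}\label{ode}
\phi''-c\phi'+\phi\,G(N*\phi)=0,\qquad \phi(-\infty)=0,\quad\phi(+\infty)=1.
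\end{equation}
The characteristic function at the equilibrium $1$ is
$$
\chi_+(z)=z^2-cz-\frac{I(z)}{1+\gamma},\qquad I(z)=\int_\R e^{-z\sigma}N(d\sigma)\in(0,+\infty].
$$
The first main result of \cite{TPT}, with no moment condition on $K$, reads as follows.

\begin{thm}\label{T1}
Let $c\ge2$, and let $\chi_+$ have a zero $z<0$ with $\gamma(z^2-cz)\le1$. Then (\ref{pde}) has a wavefront of speed $c$ with $\phi'>0$ on $\R$. In the other direction, if (\ref{pde}) has a monotone wavefront of speed $c$, then $c\ge2$ and $\chi_+$ has a negative zero.
\end{thm}

\begin{example}[\cite{TPT}]
Let $K$ have density $(4\pi s)^{-1/2}e^{-\xi^2/4s}\,\tau^{-1}e^{-s/\tau}$. With $w=z^2-cz$, the equation $\chi_+(z)=0$ becomes $(1+\gamma)w(1-\tau w)=1$. It has real roots exactly when $\tau\le(1+\gamma)/4$, and the smaller one lies in $(0,2/(1+\gamma)]$. So for $\gamma\le1$ a monotone wavefront of speed $c$ exists if and only if $c\ge2$ and $\tau\le(1+\gamma)/4$.
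\end{example}

The second main result of \cite{TPT} also holds for every $K$.

\begin{thm}\label{T2}
Two monotone wavefronts of (\ref{pde}) with the same speed are translates of each other.
\end{thm}

Monotonicity cannot be dropped here, even for $\gamma=0$; see \cite{HK}.

The main new step is in the proof of Theorem \ref{T2}. To slide one profile over another, one normally has to know first how their tails compare. We slide instead the function $(1-\eps)\psi+\eps\theta$, where $\psi$ is a profile and $\theta$ is a small constant. This function is an upper solution with a margin of order $\eps$, uniformly on $\R$. Near $-\infty$ it lies above every profile for trivial reasons. Near $+\infty$ the margin absorbs errors of order $\eps$, so it is enough to compare the two tails beyond a sequence of points and up to such errors.

Several ingredients come from earlier work. The integral equation (\ref{int}) is that of \cite{FZ,GT,TPT}. Our lower solution is a simplified form of the one in \cite{TPT}, and it is checked by essentially the same computation. The truncated iteration is the method of Weinberger \cite{We}, in the form given by Yagisita \cite{Ya}. Estimate (\ref{har}) appears in \cite[Section 2.2]{TPT}. The bound $c\ge2$ is Sturm's classical argument, cf.\ \cite{HKNT}, and averaging logarithms with Jensen's inequality is also a standard device. The sliding method is due to Berestycki and Nirenberg \cite{BN}. Sliding was combined with a small rescaling of the profile by Chen and Guo \cite{CG} for lattice equations (see also \cite{CFG}), after an analysis of the tails.

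Section 2 proves Theorem \ref{T1}. Section 3 proves two lemmas and deduces Theorem \ref{T2} from them.

\section{Monotone wavefronts: existence}

Put $L=1+\gamma$. Then
\begin{equation}\label{G}
G(0)=1,\quad G(1)=0,\quad L^{-1}\le\frac{G(u)-G(v)}{v-u}\le L\quad(0\le u<v\le1).
\end{equation}
For $c\ge2$, let $0<z_1\le z_2$ be the roots of $z^2-cz+1$, and set $A(s)=\int_0^se^{-z_1r-z_2(s-r)}dr$. This function is positive for $s>0$, and
\begin{equation}\label{A}
\int_0^\infty A(s)e^{zs}ds=\frac1{z^2-cz+1}\quad(z\le0);\qquad\text{in particular }\int_0^\infty A(s)\,ds=1.
\end{equation}
For continuous $f:\R\to[0,1]$ define
$$
\cF f=f\,\bigl(1-G(N*f)\bigr),\qquad (\cA f)(t)=\int_0^\infty A(s)(\cF f)(t+s)\,ds .
$$
Since $A''+cA'+A=0$, $A(0)=0$ and $A'(0)=1$, the function $\cA f$ solves $h''-ch'+h=\cF f$. It is the only bounded solution, because $z_1,z_2>0$. Hence the monotone profiles are exactly the continuous nondecreasing solutions of
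\begin{equation}\label{int}
\phi=\cA\phi,\qquad\phi(-\infty)=0,\quad\phi(+\infty)=1;
\end{equation}
such solutions are positive because $A>0$.

The function $\cA f$ takes values in $[0,1]$ and has Lipschitz constant at most $\int_0^\infty|A'|$. The operator $\cA$ preserves order and commutes with translations, so it preserves monotonicity. By dominated convergence it commutes with pointwise limits. In particular, if $f$ has a limit $\ell$ at $+\infty$ or $-\infty$, then $\cA f$ has the limit $\ell-\ell G(\ell)$ there.

Finally, let $\mu$ be the finite positive measure on $\R$ defined by
$$
\int_\R f(s)\,\mu(ds)=\int_0^\infty A(s)\,(f+L^{-1}N*f)(s)\,ds .
$$
By (\ref{G}), $\cF f-\cF h\le(f-h)^++L\,N*(f-h)^+$, where $a^+=\max\{a,0\}$. Therefore
\begin{equation}\label{lip}
(\cA f-\cA h)(t)\le L^2\int_\R(f-h)^+(t+s)\,\mu(ds).
\end{equation}

\subsection{Sufficiency}

Let $c$ and $z$ be as in the first part of Theorem \ref{T1}, and put $w=z^2-cz>0$. Thus $I(z)=Lw$ and $\gamma w\le1$.

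\begin{lemma}\label{low}
The function $\phi_-(t)=(1-e^{zt})^+$ satisfies $\cA\phi_-\ge\phi_-$.
\end{lemma}

\begin{proof}
Write $q=e^{zt}$. We claim that $1-\cF\phi_-(t)\le(1+w)q$. This is obvious if $(1+w)q\ge1$. Otherwise $\phi_-(t)=1-q$ and
$$
(N*\phi_-)(t)\ge1-Lwq\ge1-(1+w)q>0,
$$
so that
$$
1-\cF\phi_-(t)\le q+(1-q)\,G(1-Lwq)=q+\frac{(1-q)wq}{1-\gamma wq}\le(1+w)q .
$$
The claim and (\ref{A}) give $\cA\phi_-(t)\ge1-e^{zt}$. Also $\cA\phi_-\ge0$. \qed
\end{proof}

For $n\ge1$ put $\omega_n=\max\{\phi_-,1-1/n\}$, and iterate the order-preserving map $f\mapsto\min\{\cA f,\omega_n\}$ starting from $\phi_-$. By Lemma \ref{low} the iterates increase. They are nondecreasing in $t$ and have a common Lipschitz constant, independent of $n$. Their limit $\phi_n$ has the same two properties and satisfies
$$
\phi_-\le\phi_n=\min\{\cA\phi_n,\omega_n\},\qquad\text{hence}\qquad 0\le\cA\phi_n-\phi_n\le1/n .
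$$
Clearly $\phi_n(+\infty)=1$. The limit $\ell=\phi_n(-\infty)$ satisfies $\ell\le1-1/n$ and $\ell\le\ell-\ell G(\ell)$, so $\ell=0$.

Choose $t_n$ with $\phi_n(t_n)=1/2$. By the Arzel\`a--Ascoli theorem, a subsequence of $\phi_n(\cdot+t_n)$ converges locally uniformly to a nondecreasing function $\phi$ with $\phi=\cA\phi$ and $\phi(0)=1/2$. Both limits $\phi(\pm\infty)$ are zeros of $\ell G(\ell)$, so (\ref{int}) holds. Lemma \ref{bounds} below gives $\phi'>0$. This proves the first part of Theorem \ref{T1}.

\subsection{Necessity of the conditions on $c$ and $\chi_+$}

Let $\phi$ be a monotone profile of speed $c$, and put $p=\phi'/\phi\ge0$. By (\ref{ode}), with $G=G(N*\phi)\le1$,
$$
(\arctan p)'=\frac{cp-(1-G)p^2}{1+p^2}-G\le\frac{c^+}2-G .
$$
The right side tends to $c^+/2-1$ as $t\to-\infty$. Since $\arctan p$ is bounded, this limit cannot be negative. Hence $c\ge2$, and (\ref{int}) applies.

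The next lemma contains all that we need to know about the rate at which $\phi$ approaches $1$.

\begin{lemma}\label{bounds}
Let $\phi$ be a monotone profile and $y=1-\phi$. Then $y>0$, and there are $m,M>0$ such that $2m\phi y\le\phi'\le My$ on $\R$. Consequently, for $s\ge0$,
\begin{align}
y(t+s)&\ge e^{-Ms}y(t)\quad\text{for all }t,\label{slow}\\
y(t+s)&\le e^{-ms}y(t)\quad\text{whenever }\phi(t)\ge1/2.\label{fast}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{G}), $L^{-1}N*y\le G(N*\phi)\le L\,N*y$. We first show that $N*y\le Cy$ for some constant $C$. If $N((0,\infty))=0$, this holds with $C=1$, since $y$ is nonincreasing. Otherwise choose $r>0$ with $\nu=N([2r,\infty))>0$, and put $\alpha=L^{-1}\int_0^rA$. We have
$$
1-\cF\phi=y+\phi\,G(N*\phi)\ge G(N*\phi)\ge L^{-1}N*y .
$$
So (\ref{int}) and monotonicity give, for all $t$,
\begin{equation}\label{har}
y(t)\ge\alpha\,(N*y)(t+r)\ge\alpha\nu\,y(t-r).
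\end{equation}
Hence $(N*y)(t)\le\alpha^{-1}y(t-r)\le\alpha^{-2}\nu^{-1}y(t)$, as required.

Next, (\ref{ode}) implies
\begin{equation}\label{der}
\phi'(t)=\int_0^\infty e^{-cs}\,\phi(t+s)\,G\bigl((N*\phi)(t+s)\bigr)\,ds .
\end{equation}
Indeed, the two sides differ by a multiple of $e^{ct}$, which vanishes because $\phi$ is bounded. Thus $\phi'\le My$ with $M=LC/c$. This gives (\ref{slow}), and therefore $y>0$. It also gives $y(t+s-\sigma)\ge e^{-M(s+|\sigma|)}y(t)$ for $s\ge0$ and $\sigma\in\R$. Inserting this in (\ref{der}), we get
$$
\phi'(t)\ge\frac{\phi(t)y(t)}{L(c+M)}\int_\R e^{-M|\sigma|}N(d\sigma)=:2m\,\phi(t)y(t),
$$
and (\ref{fast}) follows. \qed
\end{proof}

We can now find a zero of $\chi_+$. Since $1-\cF\phi\ge\phi\,(y+L^{-1}N*y)$ and $\phi$ is nondecreasing, (\ref{int}) yields
\begin{equation}\label{avg}
\frac1{\phi(t)}\ge\int_\R\frac{y(t+s)}{y(t)}\,\mu(ds).
\end{equation}
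By Lemma \ref{bounds}, $\ln y$ is Lipschitz on $\R$. So there are $T_n\to+\infty$ and a finite $z\le0$ with $T_n^{-1}\ln y(T_n)\to z$, and for each fixed $s$
$$
\frac1{T_n}\int_0^{T_n}\ln\frac{y(t+s)}{y(t)}\,dt=\frac1{T_n}\int_0^s\ln\frac{y(T_n+r)}{y(r)}\,dr\longrightarrow zs .
$$
Average (\ref{avg}) over $t\in[0,T_n]$, apply Jensen's inequality to the average in $t$, and use Fatou's lemma in $s$. The result is
$$
1\ge\int_\R e^{zs}\mu(ds)=\frac{1+L^{-1}I(z)}{z^2-cz+1}.
$$
Thus $I(z)<\infty$ and $\chi_+(z)\ge0$. By dominated convergence $\chi_+$ is continuous on $[z,0]$, and $\chi_+(0)=-1/L<0$. So $\chi_+$ has a negative zero, and Theorem \ref{T1} is proved.

\section{Monotone wavefronts: uniqueness}

Throughout this section, $\phi$ and $\psi$ are monotone profiles with the same speed, which is at least $2$ by Theorem \ref{T1}. We write $f_a=f(\cdot+a)$ for real shifts $a$. We choose $m$ and $M$ so that Lemma \ref{bounds} holds for both profiles; the same constants then serve for all their translates.

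\subsection{Two auxiliary results}

\begin{lemma}\label{barrier}
There are $\theta\in(0,1)$ and $\kappa>0$ such that, for every $\eps\in(0,1/2]$, the function $\Psi=(1-\eps)\psi+\eps\theta$ satisfies
$$
\cA\Psi\le\Psi-\kappa\eps\quad\text{on }\R .
$$
The same $\theta$ and $\kappa$ serve for all translates of $\psi$.
\end{lemma}

\begin{proof}
Put $v=N*\psi$ and $V=N*\Psi=(1-\eps)v+\eps\theta$. Since $\psi=\cA\psi$, we have $(\Psi-\cA\Psi)(t)=\int_0^\infty A(s)D(t+s)\,ds$, where
$$
D=(1-\eps)\cF\psi+\eps\theta-\cF\Psi=(1-\eps)\,\psi\,\bigl(G(V)-G(v)\bigr)+\eps\theta\,G(V).
$$
It suffices to show that $D\ge\kappa\eps$. As $\psi$ and $v$ tend to $0$ at $-\infty$, we can fix $t_0$ with $G(v(t_0))>L\psi(t_0)$. Let $\theta=v(t_0)/2$.

For $t\le t_0$ we have $V\le v(t_0)$ and $V-v\le\eps\theta$. By (\ref{G}),
$$
D\ge\eps\theta\,\bigl(G(v(t_0))-L\psi(t_0)\bigr).
$$
For $t\ge t_0$ we have $v-V=\eps(v-\theta)\ge\eps\theta$. By (\ref{G}) again,
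$$
D\ge\eps\theta\,\psi(t_0)/(2L).
$$
This proves the inequality. The last assertion holds because $\cA$ commutes with translations. \qed
\end{proof}

\begin{lemma}\label{comp}
For every $a>0$ there is $\eta>0$, the same for all translates of $\psi$, with the following property. If
\begin{equation}\label{hyp}
\sup_{t\ge T}\,\bigl(\phi(t)-\psi(t)\bigr)\le\eta\,\bigl(1-\phi(T)\bigr)
\end{equation}
for arbitrarily large values of $T$, then $\phi\le\psi_a$ on $\R$.
\end{lemma}

\begin{proof}
Take $\theta,\kappa$ from Lemma \ref{barrier}. Choose $R>0$ with $2L^2\mu((R,\infty))<\kappa$, and set
$$
\eta=\tfrac13(1-e^{-ma})e^{-MR}.
$$
Fix $T$ satisfying (\ref{hyp}) and $\phi(T)\ge1/2$. Put $y=1-\phi$, $\eps=\eta y(T)$ and $\Psi=(1-\eps)\psi+\eps\theta$. Note that $\Psi$ is nondecreasing and $|\Psi-\psi|\le\eps$.

For $b\ge a$ and $t\ge T$, inequalities (\ref{hyp}) and (\ref{fast}) give
$$
\Psi_b(t)\ge\psi(t+a)-\eps\ge\phi(t+a)-2\eps\ge\phi(t)+(1-e^{-ma})y(t)-2\eps .
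$$
By (\ref{slow}), $(1-e^{-ma})y(t)\ge3\eps$ on $[T,T+R]$. Thus, for every $b\ge a$,
\begin{equation}\label{right}
\Psi_b>\phi\ \text{ on }[T,T+R],\qquad\Psi_b\ge\phi-2\eps\ \text{ on }[T+R,\infty).
\end{equation}

We now slide on $(-\infty,T]$. Choose $T'<T$ with $\phi(T')<\eps\theta$. On $(-\infty,T']$ we have $\Psi_b\ge\eps\theta>\phi$ for every $b$. On $[T',T]$ we have $\Psi_b\ge\Psi_a(T)>\phi$ once $b\ge a+T-T'$. Hence there is a least $b\ge a$ such that $\Psi_b\ge\phi$ on $(-\infty,T]$.

Suppose that $b>a$. Then $\Psi_b(t_*)=\phi(t_*)$ at some $t_*\in[T',T]$, since otherwise $b$ could be decreased. By (\ref{right}), the function $(\phi-\Psi_b)^+$ vanishes on $(-\infty,T+R]$ and never exceeds $2\eps$. So (\ref{lip}) and Lemma \ref{barrier} give
$$
\phi(t_*)=\cA\phi(t_*)\le\cA\Psi_b(t_*)+2\eps L^2\mu((R,\infty))<\cA\Psi_b(t_*)+\kappa\eps\le\Psi_b(t_*),
$$
a contradiction.

Therefore $b=a$, and $\phi\le\psi_a+\eta y(T)$ on $(-\infty,T]$. Now let $T\to+\infty$ through values satisfying (\ref{hyp}). \qed
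\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: the profiles can be ordered.} After interchanging them if necessary, we may assume that $\psi(T)\ge\phi(T)$ for arbitrarily large $T$. Take $\eta$ from Lemma \ref{comp} with $a=1$, and choose $b>0$ with $e^{-mb}\le\eta$. For all such $T$ that are large enough, (\ref{fast}) gives
$$
\sup_{t\ge T}\,\bigl(\phi(t)-\psi_b(t)\bigr)\le1-\psi(T+b)\le\eta\bigl(1-\psi(T)\bigr)\le\eta\bigl(1-\phi(T)\bigr).
$$
By Lemma \ref{comp}, $\phi\le\psi_{b+1}$. The set of shifts $d$ with $\phi\le\psi_d$ is therefore nonempty. It is closed, and it is bounded below because $\psi(-\infty)=0$. Translating $\psi$, we may assume that its least element is $0$.

\medskip\noindent
\emph{Step 2: the tails agree along a sequence.} Let
$$
\ell=\limsup_{t\to+\infty}\frac{1-\psi(t)}{1-\phi(t)}\le1 .
$$
If $\ell<1$, choose $a>0$ with $e^{2Ma}\ell<1$. By (\ref{slow}), for all large $t$,
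$$
1-\psi(t-2a)\le e^{2Ma}\bigl(1-\psi(t)\bigr)\le1-\phi(t).
$$
Lemma \ref{comp}, applied to $\phi$ and $\psi_{-2a}$, then gives $\phi\le\psi_{-a}$. This contradicts the normalization in Step 1. Hence $\ell=1$, and there are $T_n\to+\infty$ with
\begin{equation}\label{close}
\psi(T_n)-\phi(T_n)=o\bigl(1-\psi(T_n)\bigr).
\end{equation}

\medskip\noindent
\emph{Step 3: the reverse inequality.} Let $W=\phi\psi'-\psi\phi'$. From (\ref{ode}) and $\phi\le\psi$,
$$
(e^{-ct}W)'=e^{-ct}\phi\psi\,\bigl(G(N*\phi)-G(N*\psi)\bigr)\ge0 .
$$
Since $W$ is bounded, $e^{-ct}W\to0$ at $+\infty$. So $W\le0$, that is, $\psi/\phi$ is nonincreasing. Together with $\phi\le1$ and (\ref{close}), this gives
$$
\sup_{t\ge T_n}\bigl(\psi(t)-\phi(t)\bigr)\le\frac{\psi(T_n)}{\phi(T_n)}-1=o\bigl(1-\psi(T_n)\bigr).
$$
Thus (\ref{hyp}) holds with $\phi$ and $\psi$ interchanged, for every $\eta>0$ and all large $n$. By Lemma \ref{comp}, $\psi\le\phi_a$ for every $a>0$. Letting $a\to0$, we obtain $\psi\le\phi$, and so $\psi=\phi$. \qed

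\begin{remark}
The proof of Theorem \ref{T2}, including Lemma \ref{bounds} and the bound $c\ge2$, uses only the properties (\ref{G}) of $G$, with some $L\ge1$. So the theorem holds for every such $G$, even one that is not differentiable at $1$. This complements \cite[Theorem 2]{HKNT}, where the slope of $G$ need not be bounded away from zero, but $G$ must satisfy $G(u)/(u-1)=G'(1)+O((1-u)^\alpha)$ as $u\to1^-$, with $G'(1)<0$ and $\alpha>0$.
\end{remark}

\end{document}
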